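\documentclass[aps,prd,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\mpl{M_{Pl}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{Black Holes after Locked Inflation: A Spectrum-Independent Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The black holes attributed to a short period of saddle inflation have been
taken to require $\eta\gtrsim1500$ in TeV-scale locked inflation. We derive an
upper bound on their mass fraction $\beta$ that holds on every scale and for
every spectrum of a Gaussian saddle field. With the averaged compaction
criterion for collapse, a single field growing at the rate
$f\approx\sqrt{3\eta}$ gives $\beta\le e^{-3(f-17.4)}$. For $n$ components and
large $f$ we find $\beta\le e^{-cnf^3}$, far below the exponential tail of the
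curvature perturbation. At the TeV scale it is enough to have $\eta\ge310$ for
$n=1$ and $\eta\ge92$ for $n=4$. The latter value removes the contradiction
among the three inequalities that have been used to exclude a single long stage
of locked inflation.
\end{abstract}

\maketitle

\section{Introduction}

Scalar fields in supergravity tend to have masses of order the Hubble rate $H$,
which makes slow roll hard to arrange. Dvali and Kachru~\cite{DK} proposed to do
without it. In their \emph{locked inflation}, an oscillating field $\Phi$ holds a
second field $\phi$ at a saddle point of height $M^4$, and the universe inflates
until the oscillations have decayed.

Easther, Khoury and Schalm~\cite{EKS} (henceforth, EKS) observed that inflation
continues while $\phi$ rolls off the saddle. They estimated that this
\emph{saddle inflation} leaves perturbations of order one, which collapse with
probability about one half. If $-3\eta H^2$ is the squared mass of $\phi$ at the
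saddle, they concluded that the saddle phase must be either very long,
$\eta\lesssim0.01-2.5$, or absent, $\eta\gtrsim30-1500$. The value $1500$ applies
at $M\sim1$~TeV, where one locked stage is enough. Copeland and
Rajantie~\cite{CR} combined this condition with limits from loop corrections and
parametric resonance, and ruled out a single long locked stage. The known ways
around these results change the setting. One can displace $\phi$ initially and
take a small coupling~\cite{DA}, or give $\Phi$ several components to suppress
the resonance~\cite{multi}.

Perturbations at a saddle have been studied at length in hybrid
inflation~\cite{GBLW,RSG,Lyth,GS,HHJS}. If $\phi$ has $n$ components and grows as
$e^{fN}$, with $N$ the number of e-folds, the curvature perturbation is
$\zeta=-f^{-1}\ln|\phi|$. Its distribution has a tail $e^{-nf\zeta}$, and such
exponential tails are generally expected to enhance black hole
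production~\cite{EGV,PS,MT}. Collapse, however, depends on the profile of
$\zeta$ over a whole region. Recent calculations account for this with the
compaction function, but they assume a spherical profile, or average the
Gaussian field before applying the nonlinear map~\cite{PX,AIPV}. As noted
in Ref.~\cite{AIPV}, an analytic treatment of the averaged non-Gaussian field
has been lacking.

In this paper we average $\zeta$ itself, keeping all multipoles of $\phi$. A
large value of $\zeta$ at a point requires only that $\phi$ be small at that
point. A black hole requires $\phi$ to be exponentially smaller on an inner
sphere than on an outer one, so that many independent multipoles must be small
at once. We turn this observation into an inequality that does not depend on the
spectrum of $\phi$. This matters here, because the spectrum at the end of the
locked phase is shaped by resonance and is not known in closed form.

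We find that the mass fraction in black holes obeys
\be
\beta\le e^{-3n(f-f_n)},\qquad f_{1},f_2,f_4=17.4,\ 15.3,\ 14.3,
\label{main1}
\ee
on every scale, with the further bound $\beta\le e^{-6(f-9.4)}$ for $n=4$. For
$f\ge180$ and all $n$,
\be
\beta\le e^{-cnf^3},
\label{main2}
\ee
with an absolute constant $c>0$. The cubic exponent is optimal for the
spherical average that we estimate. A large part of the range of $\eta$ excluded
by EKS is therefore safe from these black holes.

These results rest on three standard physical assumptions, stated in
Secs.~\ref{review} and~\ref{profiles}: Gaussian fluctuations, the $\delta N$
formula, and the averaged compaction threshold. No further approximation is made.
The tools are classical, namely polynomial growth inequalities of Remez type,
Anderson's inequality~\cite{Anderson}, and bounds by conditional
variances~\cite{Berman}. That suppressing a Gaussian function over a region is
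super-exponentially unlikely is familiar from hole probabilities~\cite{ST}. To
our knowledge, the bound uniform in the spectrum and its application are new.

\section{Saddle inflation: a review}\label{review}

We use the potential of EKS, allowing $\phi$ to have $n$ real components:
\be
V=m_\Phi^2\Phi^2+\lambda\Phi^2|\phi|^2
+M^4\left(1-\frac{\eta}{4}\frac{|\phi|^2}{\mpl^2}\right)^2 .
\ee
Once $\Phi$ has died away, long-wavelength modes of $\phi$ grow as $e^{fN}$, where
\be
f(f+3)=3\eta .
\label{feta}
\ee
The saddle phase lasts for~\cite{EKS}
\be
N_{saddle}\approx\frac1f\ln\left(\frac{2\sqrt6}{f}\frac{\mpl^2}{M^2}\right)
\label{Nsaddle}
\ee
e-folds. The lower bound of EKS on $\eta$ is the condition $N_{saddle}<1$.

Our first assumption is that $\phi$ evolves linearly from a Gaussian state, in a
homogeneous background, until it is well into this growth. From now on $\phi(x)$
denotes the coefficient of the growing mode. Its components are independent
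Gaussian fields with constant means and a common covariance,
\be
{\rm Cov}[\phi_\alpha(x),\phi_\alpha(y)]
=\int d\mu(k)\,\frac{\sin k|x-y|}{k|x-y|}.
\label{cov}
\ee
The means and the finite measure $\mu$ are arbitrary. Any linear amplification
during the locked phase, and any homogeneous displacement, is thus included.

Our second assumption is the separate universe, or $\delta N$, approximation.
Every point follows the same trajectory down the hill, delayed according to its
initial amplitude, so that
\be
\zeta(x)=-\frac1f\ln|\phi(x)|+{\rm const}.
\label{zeta}
\ee
For $n=1$ and zero mean, the standard deviation of $\zeta$ is $\pi/(\sqrt8f)$.
It is of order one for $f\sim1$ and decreases at large $f$, as is known from
hybrid inflation~\cite{GBLW,GS}. This does not settle the black hole problem,
because $\zeta$ is large near every zero of $\phi$.

\section{Curvature profiles and black hole formation}\label{profiles}

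Fix a centre, write $\av{\cdot}_s$ for the average over the sphere of comoving
radius $s$, and let $\bar\zeta(s)=\av{\zeta}_s$. The areal radius is
$R=se^{\bar\zeta}$, and the compaction function for modes that re-enter during
radiation domination is~\cite{SS,EGS}
\be
{\cal C}(s)=\tfrac23\left[1-(1+s\bar\zeta')^2\right].
\ee
Escriv\`a, Germani and Sheth~\cite{EGS} found numerically that the threshold for
spherical collapse is, to a good approximation, independent of the profile when
it is expressed as
\be
\bar{\cal C}(r)\equiv\frac{3}{R(r)^3}\int_0^{R(r)}{\cal C}R^2\,dR\ \ge\ \frac25 ,
\label{threshold}
\ee
with $r$ at the maximum of ${\cal C}$. If $R$ is not monotonic, we evaluate
${\cal C}$ on the outermost sphere inside $r$ with the given areal radius.

Our third assumption is that Eq.~(\ref{threshold}), applied to the monopole
$\bar\zeta$, is necessary for collapse. In support of using the monopole,
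non-spherical terms only reduce the Hawking compactness of a coordinate sphere at
long wavelengths~\cite{Escriva}. As usual in threshold statistics, we take the
mass fraction on the scale $r$ to be
\be
\beta(r)=\P\left[\bar{\cal C}(r)\ge2/5\right].
\ee
We do not require $r$ to be a maximum of ${\cal C}$, which can only overcount.
If one instead averages $\phi$ before taking the logarithm, then for $n=1$ and
zero mean $fs\bar\zeta'$ is a ratio of Gaussians, and the probability that
${\cal C}$ exceeds a fixed threshold falls only as $1/f$.

Equation~(\ref{threshold}) forces the profile to have a minimum depth. Put
$u=\ln(s/r)$ and $y=R(s)/R(r)$. Since $dy/du=(1+s\bar\zeta')y$,
\be
\bar{\cal C}(r)=\frac23-2\int_{-\infty}^0\left(\frac{dy}{du}\right)^3du .
\ee
At or above threshold the integral is at most $2/15$. With $\Delta=\ln(r/s)$,
H\"older's inequality on $[-\Delta,0]$ gives $1-y(s)\le(2\Delta^2/15)^{1/3}$.
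If $R$ is not monotonic, the same argument applies to
$\min_{s\le s'\le r}y(s')$, which does not exceed $y(s)$. Hence, for every
$\Delta<\sqrt{15/2}$,
\be
\bar\zeta(s)-\bar\zeta(r)\ge\Delta+\ln\left[1-(2\Delta^2/15)^{1/3}\right].
\label{depth}
\ee
At $s=r/5$ the logarithm is $-1.20935$, and the right-hand side is $0.40008$. For
all $r/5\le s\le r/4$ the right-hand side exceeds $\ln4-1.21>1/6$.

For a probability measure $\rho$ on inner radii, define
\be
X=\av{\ln|\phi|}_r-\int d\rho(s)\,\av{\ln|\phi|}_s .
\label{X}
\ee
To summarize, collapse requires $X\ge0.4f$ if $\rho$ is concentrated at $r/5$,
and $X\ge f/6$ for any $\rho$ supported in $[r/5,r/4]$. The statistics of $X$ do
not involve $f$.

\section{A bound on deep profiles}\label{master}

We now estimate the upper tail of $X$. The idea is to write $\phi=p+\psi$, where
$p$ is a random polynomial of low degree and $\psi$ is a small remainder. A
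polynomial cannot grow quickly between the inner and outer spheres. A large $X$
therefore requires $\phi$ to fall well below the size of $\psi$ on the inner
spheres, where many multipoles fluctuate at that level.

On the sphere of radius $s$, with its normalized measure, the
covariance~(\ref{cov}) has eigenvalues
\be
C_\ell(s)=\int d\mu(k)\,j_\ell(ks)^2
\ee
of multiplicity $2\ell+1$. Suppose that each $\psi_\alpha$ is obtained from the
fluctuation of $\phi_\alpha$ by the same linear operation. Suppose also that there
are positive constants $\tau,h,B,\kappa$, a constant $b>1$ and an integer $m$ with
the following properties.

(i) On the inner spheres $\E\psi_\alpha^2\le\tau^2$, and on the outer sphere
$\E\psi_\alpha^2\le h^2\tau^2$.

(ii) For every $\theta>0$ and every realization of $p$,
\be
\av{\ln(4|p|^2+h^2\theta^2)}_r\le2B
+\int\! d\rho\,\av{\ln(\tfrac\kappa2|p|^2+\theta^2)}_s .
\label{ii}
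\ee

(iii) On each inner sphere, with $\Lambda=\tau^2/b$,
\be
\sum_\ell(2\ell+1)\min\{C_\ell(s),\Lambda\}\ge m\Lambda .
\label{iii}
\ee

We show that, for any $0<\sigma<n$ and $t=m\sigma$,
\be
\P[X\ge K]\le e^{-t(K-K_0)},
\label{tail}
\ee
where
\begin{align}
K_0={}&B-\frac38+\frac12\ln\frac{(1+\kappa)(t+n)\,b}{(m!)^{1/m}}
+\frac{n}{2t}\ln\left(1+\frac tn\right)\nonumber\\
&+\frac{\ln g}{\sigma}+\frac{n-\sigma}{2\sigma}\ln\frac{b}{b-1}.
\label{K0}
\end{align}
Here $g$ is a negative moment of a standard Gaussian vector $Z\in\mathbb R^n$:
\be
g=\E|Z|^{-\sigma}=2^{-\sigma/2}\,\frac{\Gamma((n-\sigma)/2)}{\Gamma(n/2)} .
\ee

\emph{Removing the polynomial.} Set $\theta^2=(1+\kappa)(t+n)\tau^2$. By the
Cauchy--Schwarz and triangle inequalities,
\begin{align}
|\phi|^2&\le(4|p|^2+h^2\theta^2)\left(\frac14+\frac{|\psi|^2}{h^2\theta^2}\right),\\
\frac\kappa2|p|^2+\theta^2&\le(\theta^2+\kappa|\phi|^2)
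\left(1+\frac{\kappa|\psi|^2}{\theta^2}\right).
\end{align}
Use the first line on the outer sphere, then Eq.~(\ref{ii}), then the second line
on the inner spheres. With $\ln z\le z-1$ for the factors containing $\psi$, we get
\be
X\le B-\frac38+\frac Qt
+\frac12\int\! d\rho\left\langle\ln\left(\kappa+\frac{\theta^2}{|\phi|^2}\right)\right\rangle_s ,
\label{det}
\ee
where
\be
Q=\frac{t}{2\theta^2}\left(h^{-2}\av{|\psi|^2}_r
+\kappa\int d\rho\,\av{|\psi|^2}_s\right).
\ee

\emph{Absorbing the remainder.} Expand the fluctuation of $\phi_\alpha$ in
independent standard Gaussian variables $\xi_\alpha$. Then
$Q=\frac12\sum_\alpha\xi_\alpha^TA\xi_\alpha$ with $A\ge0$, and property (i) gives
${\rm tr}A\le t/(t+n)$. Therefore
\be
\E e^Q=\det(1-A)^{-n/2}\le(1+t/n)^{n/2}.
\label{EQ}
\ee
Weighting the ensemble by $e^Q/\E e^Q$ leaves it Gaussian, with independent
components, and changes the covariance of $\xi_\alpha$ to $(1-A)^{-1}\ge1$. We
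write $\tilde\E$ for averages in this ensemble. In it, the covariance of $\phi$
is at least as large as before.

\emph{The inner spheres.} Let $G(z)=(\kappa+\theta^2/|z|^2)^{\sigma/2}$. By
Jensen's inequality in $s$, it remains to bound
\be
I=\tilde\E\exp\left(m\av{\ln G(\phi)}_s\right)
\ee
on each inner sphere.

By property (iii) we can choose $0\le c_\ell\le\min\{C_\ell,\Lambda\}$ with
$\sum(2\ell+1)c_\ell=m\Lambda$. These define a covariance $\Sigma$ on the sphere
that is smaller than that of $\phi_\alpha$. The average of $\det\Sigma(x_i,x_{i'})$
over $m$ independent uniform points is the sum, over ordered $m$-tuples of
distinct eigenfunctions, of the product of their eigenvalues. Once $i-1$
eigenfunctions have been chosen, the remaining eigenvalues add up to at least
$(m-i+1)\Lambda$. The average is thus at least $m!\Lambda^m$, and there are points
$x_1,\dots,x_m$ for which
\be
\det\Sigma(x_i,x_{i'})=\prod_{i=1}^m\nu_i^2\ge m!\,\Lambda^m .
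\label{fekete}
\ee
Here $\nu_i^2\le m\Lambda$ is the variance at $x_i$ under $\Sigma$, conditioned on
the values at the earlier points.

The spherical average equals the average over these $m$ points, averaged over
all rotations $O$. A second use of Jensen's inequality gives
\be
I\le\int dO\ \tilde\E\prod_{i=1}^mG(\phi(Ox_i)).
\ee
Integrate out the points one at a time, starting with the last. Given the earlier
values, $\phi(Ox_i)$ is an isotropic Gaussian vector. Its variance per component
is at least $\nu_i^2$, because a conditional variance is a minimum over linear
predictors and so increases with the covariance. Anderson's
inequality~\cite{Anderson} states that shifting a centred Gaussian cannot increase
the mean of a non-negative, radially decreasing function. The conditional mean
of $G$ is therefore at most
\begin{align}
\E\,G(\nu_iZ)&\le\left(\frac\theta{\nu_i}\right)^\sigma
\E\left[|Z|^{-\sigma}e^{\sigma\kappa\nu_i^2|Z|^2/2\theta^2}\right]\nonumber\\
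&\le\left(\frac\theta{\nu_i}\right)^\sigma g\left(1-\frac1b\right)^{-(n-\sigma)/2},
\end{align}
where we used $\sigma\kappa\nu_i^2\le t\kappa\Lambda\le\theta^2/b$. With
Eq.~(\ref{fekete}),
\be
I\le\left(\frac{\theta^2}{(m!)^{1/m}\Lambda}\right)^{t/2}
g^m\left(1-\frac1b\right)^{-m(n-\sigma)/2}.
\label{I}
\ee
Equations~(\ref{det}), (\ref{EQ}) and~(\ref{I}) give $\E e^{tX}\le e^{tK_0}$, and
Markov's inequality gives Eq.~(\ref{tail}). The scale $\tau$ has cancelled.

\section{How to satisfy the conditions for any spectrum}\label{explicit}

Choose an integer $d\ge1$ and a reference radius $r_0$, and define
\be
w_d(x)=\min\left\{1,\frac{x^{2d}}{(2d+1)\,d!^2}\right\},\quad
\tau^2=\int d\mu\,w_d(kr_0).
\ee
We may assume $\tau>0$, since otherwise $\phi$ is constant and $X=0$. Take the
part of the fluctuation with $w_d(kr_0)<1$, and let $p$ be its Taylor polynomial
of degree $d-1$ at the centre, plus the mean of $\phi$. The Taylor remainder of
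$e^{iz}$ is at most $|z|^d/d!$, and the angular average of $\cos^{2d}$ is
$1/(2d+1)$. Hence
\be
\E\psi_\alpha(x)^2\le\tau^2\max\{1,(|x|/r_0)^{2d}\}.
\label{rem}
\ee

The minimum of two integrals is at least the integral of the minimum. Property
(iii) therefore holds for all $\mu$ if it holds for each wavenumber, that is, if
\be
\sum_\ell(2\ell+1)\min\{j_\ell(x)^2,\Lambda_k\}\ge m\Lambda_k
\label{single}
\ee
with $x=ks$ and $\Lambda_k=w_d(kr_0)/b$. If Eq.~(\ref{single}) holds for one value
of $\Lambda_k$, it holds for all smaller values. For large $x$ we use
$\min\{z,\Lambda\}\ge z-z^2/4\Lambda$ and $\sum(2\ell+1)j_\ell^2=1$. They show that
Eq.~(\ref{single}) follows from
\be
S(x)\equiv\sum_\ell(2\ell+1)j_\ell(x)^4\le4\Lambda_k(1-m\Lambda_k).
\label{Scond}
\ee
The sum $S$ is the mean square of the kernel in Eq.~(\ref{cov}) on the sphere, so
\begin{align}
S(x)&=\frac1{2x^2}\int_0^{2x}\frac{\sin^2z}{z}\,dz\nonumber\\
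&\le\min\left\{\frac1x,\ \frac{\gamma_E+\ln4x+1/(2x)}{4x^2}\right\}.
\label{S}
\end{align}
The second bound uses $|{\rm Ci}(z)|\le2/z$, and it decreases with $x$.

For the rest of this section, $\rho$ is concentrated at $s=r_0=r/5$ and $d=1$ or
$2$. Equation~(\ref{rem}) gives property (i) with $h=5^d$.

Property (ii) holds with $B=d\ln5$ and $\kappa=8/25$. For $d=1$ it is an identity,
as $p$ is constant. For $d=2$ we use the fact that any affine vector function
$v(x)$ obeys
\be
\av{\ln|v|}_r\le\ln(r/s)+\av{\ln|v|}_s .
\label{affine}
\ee
Indeed, up to a constant, $\ln|v|$ is the average of $\ln|e\cdot v|$ over unit
vectors $e$, so it suffices to treat a scalar. On the outer sphere a scalar has the
form $v_0+v_1rz$, with $z$ uniform on $[-1,1]$. Replacing $v_0$ by $v_0r/s$ moves
this interval of values away from zero, which increases the mean of $\ln|v|$ and
produces the right-hand side of Eq.~(\ref{affine}). Applying this to
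$v=(2p,\,h\theta x/r)$ gives Eq.~(\ref{ii}).

For property (iii) we use the fact that $j_\ell(x)/x^\ell$ is positive and
decreasing on $(0,\pi)$. We also use that $j_1$, $j_2$ and $j_3$ have their first
maxima at $2.08$, $3.34$ and $4.51$.

For $d=1$ take $m=4$ and $b=6$. At $x=\sqrt3$, where $w_1$ reaches one,
$j_0>0.569$ and $j_1>0.421$, and both exceed $6^{-1/2}$. As $j_0/x$ and $j_1/x$
decrease, $j_0^2,j_1^2\ge\Lambda_k$ for $x\le\sqrt3$. This remains true up to
$x=2$, because $j_1$ increases there and $j_0(2)>0.454$. These two multipoles
supply the required $4\Lambda_k$. For $x\ge2$, Eq.~(\ref{S}) gives $S<0.182<2/9$,
which is Eq.~(\ref{Scond}).

For $d=2$ take $m=9$ and $b=23$. At $x_0=20^{1/4}$, where $w_2$ reaches one,
$j_0,\dots,j_3$ exceed $0.404$, $0.436$, $0.213$ and $0.069$. The first three are
larger than $23^{-1/2}<0.209$. As $j_\ell/x^2$ decreases for $\ell\le2$, these
multipoles supply $9\Lambda_k$ for $x\le x_0$. For $x_0\le x\le2.75$ we have
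$j_0>0.138$, $j_1>0.386$, $j_2>0.213$ and $j_3>0.069$. Then $\ell=1,2$ supply
$8\Lambda_k$, and $\ell=0,3$ supply at least $0.138^2+7(0.069)^2>1/23$. For
$x\ge2.75$, Eq.~(\ref{S}) gives $S<0.105<56/529$, which is Eq.~(\ref{Scond}).

\begin{table}[tbp]
\caption{Bounds valid for every spectrum and scale. The last two columns give
values of $\eta$ above which $\beta<10^{-15}$ and $\beta<10^{-30}$. The entries
for $K_0$ and $\eta$ are rounded up.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$n$&$d$&$\sigma$&$g$&$K_0$&$-\ln\beta\ge$&$\eta_{15}$&$\eta_{30}$\\
\hline
1&2&$5/6$&4.860&6.96&$3(f-17.4)$&310&590\\
2&2&$5/3$&3.124&6.09&$6(f-15.3)$&170&270\\
4&2&$10/3$&0.844&5.70&$12(f-14.3)$&120&160\\
4&1&$15/4$&2.054&3.76&$6(f-9.4)$&92&170
\end{tabular}
\end{ruledtabular}
\end{table}

We can now evaluate Eq.~(\ref{K0}). For $n=1$, $d=2$ and $\sigma=5/6$ we have
$t=15/2$, and the six terms are
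\begin{align}
K_0&=3.219-0.375+2.065+0.143+1.897+0.004\nonumber\\
&<6.96 .
\end{align}
Setting $K=0.4f$ in Eq.~(\ref{tail}) gives $\beta\le e^{-3(f-17.4)}$. The other
cases are listed in Table~\ref{tab}, and together they establish
Eq.~(\ref{main1}).

\section{The limit of large $\eta$}\label{cubic}

For large $f$ it pays to let the degree of $p$ grow. Let $\rho$ be uniform in
$z=(s/r)^2$ on $[1/25,1/16]$. We show that
\be
e^{-11nK^3}\le\sup_{\mu,\,r}\P[X\ge K]\le e^{-nK^3/10800}.
\label{twosided}
\ee
The upper bound holds for $K\ge30$, and the lower bound for $K$ above an absolute
constant. With $K=f/6$, the upper bound is Eq.~(\ref{main2}).

Take $d$ even and $r_0=r$, so that property (i) holds with $h=1$. For property
(ii), fix a direction $e$ and consider
\be
F(z)=\left(4|p(se)|^2+\theta^2\right)\left(4|p(-se)|^2+\theta^2\right).
\ee
This is a polynomial in $z$ of degree at most $2(d-1)$. Each of its roots $z_*$
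contributes at most
\be
\int d\rho\,\ln\left(1+\frac1{|z-{\rm Re}\,z_*|}\right)
\le1+\ln\left(1+\frac{800}{9}\right)<5.5
\ee
to $\ln F(1)-\int d\rho\ln F$. Here we used $|1-z_*|\le1+|z-z_*|$, and the fact
that the integral is largest when ${\rm Re}\,z_*$ is the midpoint of the interval,
whose half-length is $9/800$. Averaging over $e$ gives Eq.~(\ref{ii}) with $B=3d$
and $\kappa=8$.

Property (iii) holds with $m=d^2/2$ and $b=e^{10d}$. For $x\ge m$ we have
$S\le1/m$, so Eq.~(\ref{Scond}) holds at the level $1/2m$, which exceeds
$\Lambda_k$. For $x<m$, put $J_\ell^*=\max\{|j_{\ell-1}|,|j_\ell|\}$, with
$j_{-1}=\cos x/x$. Then $J_0^*\ge1/(\sqrt2x)$, and the recurrence
$j_{\ell-1}+j_{\ell+1}=(2\ell+1)j_\ell/x$ gives
$J_\ell^*\le(1+(2\ell+1)/x)J_{\ell+1}^*$. For $1\le\ell\le d+1$ it follows that
\be
J_\ell^*\ge\frac{1}{\sqrt2(x+1)}\left(\frac{x}{x+2d+1}\right)^d
\ge\frac{\min\{1,x/d\}^d}{\sqrt2(m+1)4^d}.
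\ee
Since $kr\le5x$, we also have $w_d(kr)\le(5e)^{2d}\min\{1,x/d\}^{2d}$. Using
$(20e)^2<e^8$ and $2(m+1)^2\le e^{2d}$, we find $(J_\ell^*)^2\ge\Lambda_k$. Each of
the pairs $(0,1),(2,3),\dots,(d,d+1)$ thus contains a multipole with
$j_\ell^2\ge\Lambda_k$. Their multiplicities add up to at least
$(d/2+1)(d+1)>m$, which proves Eq.~(\ref{single}).

Now choose $\sigma=n/2$, so that $t=nd^2/4$. The inequality of arithmetic and
geometric means, $|Z|^2\ge n\prod_\alpha|Z_\alpha|^{2/n}$, gives
$g\le n^{-n/4}(1.73)^n$. With $(m!)^{1/m}\ge m/e$ and $t+n\le nm$,
Eq.~(\ref{K0}) gives $K_0\le8d+3\le10d$. Let $d$ be the largest even integer not
exceeding $K/15$. Then $d\ge K/30$ and $K-K_0\ge K/3$, and Eq.~(\ref{tail})
becomes the upper bound in Eq.~(\ref{twosided}).

For the lower bound, take zero mean and a spectrum concentrated at $k=1$. Then
$\phi_\alpha=\sum\xi_{\alpha\ell q}\,j_\ell Y_{\ell q}$, with independent standard
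Gaussian coefficients and real harmonics of unit mean square. Let
$L=\lceil3K\rceil$, $r=L+1/2$ and $\delta=(e/4)^L$. With probability at least
$(\delta/3)^{nL^2}$, all coefficients with $\ell<L$ are smaller than $\delta$ in
magnitude. Condition on this event.

On the inner spheres, the multipoles $\ell\ge L$ have variance at most
$(s^L/L!)^2\le e\delta^2$, because a Taylor polynomial of degree $L-1$ contains
none of them. By the inequalities of Markov and Jensen,
\be
\int d\rho\,\av{\ln|\phi|}_s\le\tfrac12\ln[4(1+e)n\delta^2]
\ee
with conditional probability at least $3/4$.

On the outer sphere, the multipole $L$ alone gives each component a variance
$\nu^2=\pi J_r(r)^2$. This is asymptotic to a positive constant times $L^{-2/3}$,
by Cauchy's formula for a Bessel function of equal order and
argument~\cite{Watson}. The conditional density of $\phi_\alpha/\nu$ is at most
$(2\pi)^{-1/2}$, so the negative part of $\ln|\phi_\alpha/\nu|$ has mean below
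one. The inequality of the means and Markov's inequality then give
$\av{\ln|\phi|}_r\ge\frac12\ln(n\nu^2)-4$ with conditional probability at least
$3/4$.

Both estimates hold together with conditional probability at least $1/2$. In that
case $X\ge L\ln(4/e)-\frac13\ln L-O(1)$, which exceeds $K$ for large $K$ because
$3\ln(4/e)>1$. As $27\ln(4/e)<11$, the lower bound in Eq.~(\ref{twosided}) follows.

\section{Consequences for locked inflation}

Consider first a single locked stage with $M\sim1$~TeV and prompt reheating. The
horizon mass at re-entry is then above $10^{26}$~g. Black holes of mass $M_{BH}$
make up a fraction of about $4\times10^8\beta\,(M_{BH}/M_\odot)^{-1/2}$ of the dark
matter~\cite{CKSY}. For $\beta<10^{-15}$ this is of order $10^{-3}$ or less, at or
below the microlensing limits. By Table~\ref{tab} it suffices to have
\be
\eta\ge310,\ 170,\ 92\qquad{\rm for}\quad n=1,\ 2,\ 4,
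\label{TeV}
\ee
in place of $\eta\gtrsim1500$.

The case $n=4$ is of particular interest, since it is the smallest for which no
walls, strings or monopoles form~\cite{DK,CR}. Copeland and Rajantie exclude a
single stage of about $50$ e-folds by three inequalities~\cite{CR}. With
$\eta_\Phi$ the slow-roll parameter of $\Phi$, they are
\be
\eta\gtrsim2000,\qquad\eta_\Phi\gtrsim\eta/2,\qquad\eta_\Phi\lesssim70 .
\ee
The first is the condition of EKS, the second comes from loop corrections, and the
third from parametric resonance. Once the first is replaced by Eq.~(\ref{TeV}),
the three are compatible for $n=4$ and
\be
92\le\eta\lesssim140 .
\label{window}
\ee
The upper end of this window is only as precise as the estimates of
Ref.~\cite{CR}. Equation~(\ref{window}) shows that their argument no longer
excludes the model. It does not establish that the model is viable.

Larger values of $M$ require a cascade of locked stages, and EKS showed that the
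black holes then span a wide range of masses. Our bounds depend on neither $M$ nor
$r$, so they apply to each stage whose modes re-enter during radiation domination.
The value $\beta=10^{-30}$ lies below the limits collected in Ref.~\cite{CKSY} at
all masses, and is guaranteed by
\be
\eta\ge590,\ 270,\ 160\qquad{\rm for}\quad n=1,\ 2,\ 4 .
\label{all}
\ee
By Eq.~(\ref{Nsaddle}), this improves on $N_{saddle}<1$ for $M\lesssim10^9$~GeV
when $n=1$, and for $M\lesssim5\times10^{13}$~GeV when $n=4$. At higher scales the
condition of EKS is the weaker one and can be used instead.

\section{Discussion}

We have shown that saddle inflation need not be absent for its black holes to be
harmless. The condition of EKS grows with the hierarchy of scales, as
$\eta\gtrsim\frac43\ln^2(\mpl/M)$. An estimate from the one-point tail
$e^{-nf\zeta_c}$, with a fixed threshold $\zeta_c$ and a tolerated abundance
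$\beta_{max}$, would give $\eta\propto[n^{-1}\ln(1/\beta_{max})]^2$. That estimate
is not a bound on $\beta$. Equation~(\ref{main2}) shows that it is enough to have
\be
\eta\ge C\left\{1+\left[\frac1n\ln\frac1{\beta_{max}}\right]^{2/3}\right\}
\ee
for an absolute constant $C$. At large $f$, the exponential tail of $\zeta$
therefore overstates the abundance by more than any exponential factor. The same
holds in hybrid and hilltop models whenever Eqs.~(\ref{cov}) and~(\ref{zeta})
apply.

Our conditions are sufficient, and we do not claim that they are necessary. The
constants in Sec.~\ref{cubic} serve only to fix the scaling, and the useful numbers
are those of Table~\ref{tab}. The lower bound in Eq.~(\ref{twosided}) concerns the
depth $X$, so $\beta$ itself could be smaller still. We obtain no information for
$\eta$ of order one, where we expect the difficulty identified by EKS to remain.

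Several effects lie outside our assumptions. Strong backreaction on $\Phi$ would
spoil the Gaussianity of $\phi$. Topological defects and textures bring constraints
of their own, and defects may form black holes by a different route. A long
matter-like era would lower the collapse threshold, although Eqs.~(\ref{tail})
and~(\ref{twosided}) would still apply with the appropriate depth.

The reopened range also has observational content. For $M\sim1$~TeV and
$\eta\sim100$, Eq.~(\ref{Nsaddle}) gives only four to five e-folds of saddle
inflation. The scales seen in the microwave background then leave the horizon
during the locked phase, so its signatures are not erased, although their
perturbations must still come from another source~\cite{DGZ}. The saddle phase
leaves a feature on small scales, with a standard deviation of about $0.4/f$ for
$n=4$ and zero mean. The gravitational waves induced by this feature may provide a
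test of the model where black holes do not.

\end{document}
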